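\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

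\title[Fluid-mesh-shell interaction without a Lipschitz assumption]{Weak solutions of a 3D fluid-mesh-shell interaction problem without a Lipschitz assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 74F10, 35D30; Secondary 74K25, 76D05}

\begin{abstract}
We study the three-dimensional Navier--Stokes equations in a tube whose wall is an undamped linear Koiter shell, reinforced by a net of elastic rods and free to move in all three directions. \v Cani\'c, Gali\'c and Muha obtained weak solutions by assuming that the approximate displacements are uniformly Lipschitz and that the wall remains a graph. We remove both assumptions. For an $L^2$ initial fluid velocity and structure data in the $\ell^1$ Besov refinement of the energy space, a weak solution exists for a positive time, and it continues until the wall degenerates as a $C^1$ embedded surface. Any positive amount of Sobolev regularity above the energy level suffices. The index $1$ is optimal: for each $q>1$, and in particular in the energy space, there are arbitrarily small data with no solution whose wall moves continuously in $C^1$.
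\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous incompressible fluid driven by a dynamic pressure drop through a three-dimensional elastic tube. The wall is a linear Koiter shell attached to a mesh of curved rods, as in an artery treated with a stent. The structure has no damping, and all three components of its displacement $\eta$ are unknown. The coupling takes place on the deformed wall.

This problem was introduced by \v Cani\'c, Gali\'c and Muha \cite{CGM}. Their existence theorem has two hypotheses that concern the solution rather than the data. The approximate displacements must be bounded in $C([0,T];W^{1,\infty})$, and the wall must remain a graph over the cylinder. They left open the problem of finding data for which the Lipschitz bound holds. The energy controls $\eta$ only in $H^2$, which in two dimensions does not control $\nabla\eta$ pointwise. Once tangential motion is allowed, the energy therefore does not prevent the wall from folding immediately.

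We prove existence with neither hypothesis (Theorem~\ref{main}). The initial fluid velocity is any compatible $L^2$ field. The initial wall need not be a graph, and nothing is assumed small. The structure data must have energy norms that are summable over dyadic frequencies. For the shell, $\eta_0\in H^{2+\beta}$ and $v_0\in H^\beta$ with any $\beta>0$ is enough. This summability is propagated in time, so $\eta$ is continuous with values in $C^1$, and the solution continues until the wall degenerates. We also prove that summability cannot be weakened to $q$-summability for any $q>1$ (Theorem~\ref{sharp}). Thus the corresponding statement for all data of finite energy is false.

The fluid velocity is only of Leray--Hopf class, and at this level the $C^1$ bound is critical. Two facts make it possible. First, the convective term lies in $L^1_tL^{3/2,1}_x$, and the Lorentz index $1$ makes its effect on the wall summable over frequencies. Second, the linear part of the fluid force, although not summable, is dissipative at each time frequency separately. To use this sign we test the equations with the solution of an adjoint problem, posed in a narrow band of time frequencies, for the fluid and the slow modes of the structure. The errors caused by the motion of the domain carry a factor measuring the viscous dissipation, and can be absorbed on short time intervals.

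\section{Literature review}

When a thin structure moves in one prescribed direction, weak solutions were constructed for plates in \cite{CDEG,Gr} and for linear shells in \cite{MC13,LR}. Muha and Schwarzacher \cite{MS} treated nonlinear shells. They also showed that fluid viscosity gives the displacement more than two derivatives in the $L^2$ sense in time, which does not yield a Lipschitz bound at every time. Recently Breit, Mensah, Schwarzacher and Su \cite{BMSS} obtained local strong solutions in 3D for an undamped shell with normal displacement and regular data.

For vector displacements and a 2D fluid, weak solutions were obtained by Muha and \v Cani\'c \cite{MC16} and by Kampschulte, Schwarzacher and Sperone \cite{KSS}. There the structure is a curve, and its energy controls the $C^1$ norm.

In 3D, the closest result after \cite{CGM} is that of \v Cani\'c, Muha and Tawri \cite{CMT}. They proved local existence for a periodic plate with vector displacement and no mesh, under a structural damping $(-\Delta)^{1+s}\p_t\eta$ with $s>0$. Their Lipschitz bound comes from the damping, which also allows $v_0\in L^2$. We add no term to the model of \cite{CGM}. To our knowledge the result is new even when the mesh is empty.

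Several ingredients are borrowed. We approximate by finitely many elastic modes, as in \cite{DEGL}. The use of the Stokes resolvent to detect the damping of a beam appears in \cite{BT}, and refined integrability of the convective term goes back to \cite{CLMS}. Our splitting of the pressure is in the spirit of \cite{Wo}. We also use Whitney's extension \cite{St}, Widman's hole filling \cite{Wi}, \v Sne\u\i berg's theorem \cite{Sn} in the manner of \cite{ABES}, Bony's paraproduct decomposition (see \cite{BCD}) in the time variable, and Tao's device of frequency envelopes.

\section{Model description}

Let $\Omega=\{(z,x,y):0<z<L,\ x^2+y^2<R^2\}$, with outer normal $\nu$, lateral boundary $\Gamma$, and ends $\Gamma_e=\Gamma_{in}\cup\Gamma_{out}$. All physical constants are positive, and the fluid density is normalized to $1$.

\subsection{The shell}
The displacement lies in
\[
V_K=\{\eta\in H^2(\Gamma;\R^3):\ \eta=0,\ \p_z\eta_r=0\text{ for }z\in\{0,L\}\}.
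\]
Its elastic form is the one in \cite{CGM},
\[
a_K(\eta,\psi)=\int_\Gamma h\,\mathsf A\gamma(\eta):\gamma(\psi)+\frac{h^3}{12}\mathsf A\varrho(\eta):\varrho(\psi)+\eps_K(\Delta\eta_z\Delta\psi_z+\Delta\eta_\theta\Delta\psi_\theta).
\]
Here $\mathsf A$ is the elasticity tensor, and $\gamma,\varrho$ are the linearized changes of metric and curvature. We use only that $a_K$ is a symmetric form in derivatives of order at most two, with smooth coefficients, and that it is $H^2$-coercive on $V_K$ \cite[Section 3.2]{CGM}.

\subsection{The elastic mesh}
The mesh $\Gamma_S$ is a finite, possibly empty, union of compact simple $C^2$ arcs in the open cylinder $\Gamma$. Arcs meet only at their endpoints, the vertices, and leave a vertex in distinct directions. Let $\mathbf t$ be the unit tangent, and let a prime denote the arclength derivative. The displacement $d$ and infinitesimal rotation $w$ lie in
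\[
V_S=\{(d,w):\ d,w\text{ continuous on }\Gamma_S\text{ and }H^1\text{ on each arc},\ d'+\mathbf t\times w=0\}.
\]
The state space of the composite structure is
\[
V=\{\xi=(\eta,d,w)\in V_K\times V_S:\ \eta=d\text{ on }\Gamma_S\},
\]
with kinetic and elastic forms
\[
\|\xi\|_H^2=\rho_Kh\int_\Gamma|\eta|^2+\rho_S\int_{\Gamma_S}(A_S|d|^2+M_Sw\cdot w),\qquad
a(\xi,\xi)=a_K(\eta,\eta)+\int_{\Gamma_S}C_Sw'\cdot w'.
\]
The coefficients $A_S,M_S,C_S$ are positive definite and $C^1$ on each arc. Let $H$ be the completion of $V$ in $\|\cdot\|_H$, and put $\|\xi\|_V^2=a(\xi,\xi)+\|\xi\|_H^2$.

When an element of $H$ is used as a function on $\Gamma$, we mean its shell component. We write $\|\cdot\|_\theta$ for the $H^\theta(\Gamma)$ norm. A shell displacement $\psi$ vanishing on $\Gamma_S$ is identified with $(\psi,0,0)\in V$.

\subsection{The fluid and the coupling}
Suppose that there is an orientation preserving bi-Lipschitz map $\Phi:\overline\Omega\to\R^3$ with $\Phi=\id+\eta$ on $\Gamma$ and $\Phi=\id$ on $\Gamma_e$. Then $\Omega^\eta=\Phi(\Omega)$ and $\Gamma^\eta=\Phi(\Gamma)$. We call $\eta$ \emph{admissible} if $\Phi$ can be chosen in $C^1(\overline\Omega)$. The set $\cA$ of admissible displacements carries the $C^1$ topology.

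The velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{NS}
\begin{aligned}
&\p_tu+(u\cdot\nabla)u=\dv(2\mu_F\mathbf D(u)-pI),\quad \dv u=0&&\text{in }\Omega^{\eta(t)},\\
&p+\tfrac12|u|^2=P_{in/out}(t),\quad u\times e_z=0&&\text{on }\Gamma_{in/out},\\
&u\circ(\id+\eta)=v:=\p_t\eta&&\text{on }\Gamma,
\end{aligned}
\end{equation}
where $\mathbf D$ is the symmetric gradient. The structure is loaded by the fluid traction on $\Gamma^\eta$. We denote by $P$ the function, affine in $z$, with end values $P_{in/out}$, and put $|P|=|P_{in}|+|P_{out}|$.

\section{Weak solutions}

Data $(u_0,\xi_0,\xi_1)\in L^2(\Omega^{\eta_0})\times V\times H$, with $\xi_0=(\eta_0,d_0,w_0)$ and $\xi_1=(v_0,k_0,z_0)$, are \emph{compatible} if $\dv u_0=0$ and the normal components of $u_0$ and $v_0$ agree weakly on the wall. The following is the weak formulation of \cite{CGM}.

\begin{defn}\label{def}
Let $u\in L^\infty_tL^2(\Omega^\eta)\cap L^2_tH^1(\Omega^\eta)$ and $\xi\in L^\infty_tV\cap W^{1,\infty}_tH$ satisfy $\dv u=0$, $u\times e_z=0$ on $\Gamma_e$, and the last line of \eqref{NS}. The pair is a weak solution on $[0,T]$ if
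\begin{multline*}
\int_0^T\!\!\int_{\Omega^\eta}\Big(-u\cdot\p_t\upsilon+\tfrac12(u\cdot\nabla)u\cdot\upsilon-\tfrac12(u\cdot\nabla)\upsilon\cdot u+2\mu_F\mathbf D(u):\mathbf D(\upsilon)\Big)
-\frac12\int_0^T\!\!\int_{\Gamma^\eta}(u\cdot\upsilon)(u\cdot n)\\
+\int_0^T\Big(a(\xi,\psi)-(\dot\xi,\dot\psi)_H+\int_{\Gamma_e}P\upsilon\cdot\nu\Big)
=\int_{\Omega^{\eta_0}}u_0\cdot\upsilon(0)+(\xi_1,\psi(0))_H
\end{multline*}
for all $\psi\in C^1([0,T];V)$ and $\upsilon\in L^\infty_tH^1(\Omega^\eta)$ with $\p_t\upsilon\in L^2_tL^{4/3}$ that vanish at $t=T$ and satisfy $\dv\upsilon=0$, $\upsilon\times e_z=0$ on $\Gamma_e$, and $\upsilon\circ(\id+\eta)=\psi$ on $\Gamma$.
\end{defn}

With $2E=\|u\|_{L^2(\Omega^\eta)}^2+\|\dot\xi\|_H^2+a(\xi,\xi)$, the energy inequality reads
\begin{equation}\label{energy}
E(t)+2\mu_F\int_0^t\!\!\int_{\Omega^\eta}|\mathbf D(u)|^2\le E(0)-\int_0^t\!\!\int_{\Gamma_e}Pu\cdot\nu .
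\end{equation}
The divergence theorem applied to $Pu$ gives $|\int_{\Gamma_e}Pu\cdot\nu|\le C|P|\sqrt E$, where $C$ depends on $\|\eta\|_{W^{1,\infty}}$. Hence \eqref{energy} implies
\begin{equation}\label{energy2}
\sqrt{E(t)}\le\sqrt{E(0)}+C\int_0^t|P|.
\end{equation}

\section{The mesh-shell operator}

The form $a$ defines a nonnegative self-adjoint operator $A$ on $H$ with compact resolvent. Let $Ae_n=\omega_n^2e_n$, where $(e_n)$ is an orthonormal basis and $\omega_n$ is nondecreasing. Define
\[
\cB^0_q=\big\{\zeta\in H:\ \big(\|\mathbf 1_{[2^j,2^{j+1})}(1+\sqrt A)\zeta\|_H\big)_{j\ge0}\in\ell^q\big\},\qquad
\cB^2_q=(1+A)^{-1/2}\cB^0_q
\]
for $1\le q\le2$. Thus $\cB_2^2\times\cB_2^0=V\times H$ is the energy space. We say that $\psi$ has \emph{frequency} $\mu\ge1$ if it is a combination of the $e_n$ with $\mu^2/4\le1+\omega_n\le4\mu^2$. Then $\|\psi\|_V\simeq\mu^2\|\psi\|_H$. Let $\Sigma$ be the union of $\Gamma_S$ and the two end circles.

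\begin{lemma}\label{lift}
Let $\mu\ge1$.

(i) For $0<\theta<1/2$ and $\zeta\in H^\theta(\Gamma)$ there is $S_\mu\zeta\in C_c^\infty(\Gamma\setminus\Gamma_S)$ with
\[
\|\zeta-S_\mu\zeta\|_0+\mu^{-2}\|S_\mu\zeta\|_2\ls\mu^{-\theta}\|\zeta\|_\theta .
\]

(ii) There is a linear map $\ell_\mu:V_S\to V_K$ with $\ell_\mu(d,w)=d$ on $\Gamma_S$ and
\[
\|\ell_\mu(d,w)\|_2+\mu^2\|\ell_\mu(d,w)\|_0\ls\mu^{3/2}\|(d,w)\|_{L^2}+\mu^{-1/2}\|w'\|_{L^2}.
\]
Moreover $\ell_1$ is bounded into $W^{2,3}(\Gamma)$.
\end{lemma}

\begin{proof}
(i) Set $\zeta$ equal to zero within distance $2/\mu$ of $\Sigma$, and mollify at scale $1/\mu$. By the fractional Hardy inequality, the removed part has $L^2$ norm $\ls\mu^{-\theta}\|\zeta\|_\theta$.

(ii) For $y\in\Gamma_S$ let $R_y(x)=d(y)+w(y)\times(x-y)$. By the constraint in $V_S$, the derivative of $R_y(x)$ along the mesh is $w'(y)\times(x-y)$. Since the angles at the vertices are nonzero, nearby points $y,y'$ of the mesh are joined in the mesh by a path of length $\ls|y-y'|$.

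Take a Whitney partition of unity $(\varphi_j)$ on $\R^3\setminus\Gamma_S$ and points $y_j\in\Gamma_S$ nearest to the supports. Put $\ell=\sum\varphi_jR_{y_j}$. At small distance $\rho$ from the mesh,
\[
|\ell|\ls\|d\|_{L^\infty}+\rho\|w\|_{L^\infty},\quad
|\nabla\ell|\ls\|w\|_{L^\infty},\quad
|\nabla^2\ell(x)|\ls\rho^{-1/2}\|w'\|_{L^2(\Gamma_S\cap B(x,C\rho))},
\]
and $\ell$ extends to a $C^1$ function equal to $d$ on $\Gamma_S$. For $p\ge2$, the integral of $|\nabla^2\ell|^p$ over the part of $\Gamma$ at distance $\simeq\rho$ is $\ls\rho^{2-p/2}\|w'\|_{L^2}^p$. This is summable over dyadic $\rho$ when $p<4$. Obtain $\ell_\mu$ by cutting $\ell|_\Gamma$ off at distance $c/\mu$ from the mesh. The estimate follows from $\|d\|_{L^\infty}\ls\|(d,w)\|_{L^2}$ and $\|w\|_{L^\infty}\ls\mu\|w\|_{L^2}+\mu^{-1}\|w'\|_{L^2}$.
\end{proof}

\begin{lemma}\label{bern}
If $\xi$ has frequency $\mu$, then
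\[
\|\xi\|_\theta\ls\mu^\theta\|\xi\|_H\quad(-\tfrac12<\theta\le2),\qquad \|\xi\|_{C^1(\overline\Gamma)}\ls\|\xi\|_V .
\]
In particular, the shell component maps $\cB^2_1$ continuously into $C^1(\overline\Gamma)$.
\end{lemma}

\begin{proof}
The first bound follows by interpolation for $\theta\ge0$. For $\theta<0$, pair $\xi$ with $\zeta=(\zeta-S_\mu\zeta)+S_\mu\zeta$.

For the second, let $\|\xi\|_V=1$ and $\eta^0=\eta-\ell_1(d,w)$. Then $\eta^0=0$ on $\Sigma$. Work in the flat coordinates of the cylinder, with discs $B_\rho$ of radius $\rho\le c/\mu$ intersected with $\Gamma$. If $\psi\in V_K$ vanishes on $\Gamma_S$ and is supported in $B_{2\rho}$, then $\|A\xi\|_H\ls\mu^2$ and Lemma~\ref{lift} give
\begin{equation}\label{local}
|a_K(\eta^0,\psi)|\ls(\mu^2\rho^2+\rho^{1/3})\|\psi\|_2 .
\end{equation}
Put $I(\rho)=\int_{B_\rho}|\nabla^2\eta^0|^2$ and $\mathsf e^2=I(2\rho)-I(\rho)+\rho$. Call the disc \emph{good} if $\Sigma\cap B_{2\rho}$ is empty or consists of arcs issuing from its centre $x$. For a good disc we claim that there is $\varpi$, satisfying the same conditions on $\Sigma\cap B_{2\rho}$ as $\eta^0$, with
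\[
\sum_{k\le2}\rho^{k-2}\|\nabla^k(\eta^0-\varpi)\|_{L^2(B_{2\rho}\setminus B_\rho)}+\|\varpi\|_{H^2(B_{2\rho})}\ls\mathsf e .
\]

We argue for each cylindrical component. Poincar\'e's inequality gives an affine $\varpi_0$ with this bound, since $|\varpi_0|+|\nabla\varpi_0|\ls\rho^{-1/2}$ by the embedding $H^2\subset W^{1,4}$. If the disc misses $\Sigma$, we are done. Otherwise $|\varpi_0|\ls\rho\mathsf e$ on the parts of the arcs in the annulus. As the arcs are $C^2$, it follows that $\rho^{-1}|\varpi_0(x)|+|\mathbf t\cdot\nabla\varpi_0|\ls\mathsf e$ for each of their tangents $\mathbf t$ at $x$. If these tangents span the plane, take $\varpi=0$. Do the same for the radial component at an end circle, where the whole gradient vanishes. In the remaining case the arcs lie in the zero set of a $C^{1,1}$ function $\varsigma$ with $|\nabla\varsigma(x)|=1$, and we take $\varpi=(\nabla\varpi_0\cdot\nabla\varsigma(x))\varsigma$. This proves the claim.

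Test \eqref{local} with $\eta^0-\varpi$ times a cutoff equal to $1$ on $B_\rho$. Coercivity gives
\[
I(\rho)\le C\big(I(2\rho)-I(\rho)\big)+C(\mu\rho)^{2/3}.
\]
Thus $I(\rho)\le\frac C{C+1}I(2\rho)+(\mu\rho)^{2/3}$ for good discs. For an arbitrary $x$, iterate first around $x$, then around a nearest point of $\Sigma$, and then around a nearest vertex. Each change of centre costs a bounded factor in the radius. We obtain $I(\rho)\ls(\mu\rho)^{2\theta}$ for some $\theta>0$ and all centres. By Morrey's lemma, $\nabla\eta^0$ is continuous and has oscillation $\ls1$ on discs of radius $c/\mu$. The same holds for $\nabla\eta$. Its mean on such a disc is $\ls\mu\|\eta\|_1\ls1$.
\end{proof}

\begin{lemma}\label{data}
Let $\beta>0$. If $\xi_0\in V$, $\eta_0\in H^{2+\beta}(\Gamma)$ and $w_0\in H^{1+\beta}$ on each arc, then $\xi_0\in\cB^2_1$. If $v_0\in H^\beta(\Gamma)$, $z_0\in H^\beta$ on each arc, and $k_0$ is continuous with $k_0'+\mathbf t\times z_0=0$, then $(v_0,k_0,z_0)\in\cB_1^0$.
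\end{lemma}

\begin{proof}
We may take $\beta<1/2$. For $\psi$ of frequency $\mu$, the $H^\beta$--$H^{-\beta}$ duality and interpolation give $|a(\xi_0,\psi)|\ls\mu^{-\beta}\|\psi\|_V$. This proves the first assertion.

The functions $z\in L^2(\Gamma_S)$ for which $k'+\mathbf t\times z=0$ has a continuous solution form a closed subspace of finite codimension. It has a complement spanned by smooth functions vanishing near the vertices. Cut $z_0$ off near the vertices, mollify at scale $1/\mu$, and project onto this subspace. This gives $(k,z)\in V_S$ within $O(\mu^{-\beta})$ of $(k_0,z_0)$ in $L^2$, with $\|z'\|_{L^2}\ls\mu$. Then $(S_\mu v_0+\ell_\mu(k,z),k,z)$ is within $O(\mu^{-\beta})$ of $(v_0,k_0,z_0)$ in $H$ and has $V$ norm $O(\mu^{2-\beta})$. So the part of $(v_0,k_0,z_0)$ of frequency $\mu$ is $O(\mu^{-\beta})$.
\end{proof}

\section{The ALE mapping}

\subsection{Extension of the displacement}
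Extend $\psi$ from $\Gamma$ as an odd, $2L$-periodic function of $z$. At distance $\rho$ from $\Gamma$, let $\cR\psi$ be the mollification of this extension at scale $\rho$ by a fixed even kernel, multiplied by a cutoff vanishing near the axis. Then $\cR\psi=\psi$ on $\Gamma$ and $\cR\psi=0$ on $\Gamma_e$. On functions vanishing on the end circles, $\cR$ is bounded in $C^1$ and in $W^{1,\infty}$. By Plancherel's theorem it gains half a derivative. For $\psi\in V$, Sobolev embedding then gives
\begin{equation}\label{R1}
\|\cR\psi\|_{W^{2,3}}\ls\|\psi\|_2,\qquad
\|\cR\psi\|_{W^{1,p}}\ls\|\psi\|_{2-3/p},\qquad
\|\cR\psi\|_{L^{p_1}}\ls\|\psi\|_{1-3/p_1}
\end{equation}
for $2<p<\infty$ and $2<p_1\le3$. For any $v\in H^{1/2}(\Gamma)$,
\begin{equation}\label{R2}
\|\cR v\|_{L^{6,2}}+\|\nabla\cR v\|_{L^p}\ls\|v\|_{1/2}\qquad(p<2).
\end{equation}
Indeed, $|\cR v|$ is bounded both by the maximal function of $v$ and by $C\rho^{-2/p}\|v\|_{L^p}$. So $\cR:L^p(\Gamma)\to L^{3p/2}(\Omega)$ for $1<p<\infty$, and we interpolate and use $H^{1/2}\subset L^{4,2}$. The second bound follows from $\|\rho^\theta\nabla\cR v\|_{L^2}\ls\|v\|_{1/2-\theta}$ for small $\theta>0$.

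Let $\eta_*\in\cA$, with associated map $\Phi$. The function $\Phi-\id-\cR\eta_*$ is $C^1$ and vanishes on $\p\Omega$. Approximate it in $C^1$ by smooth functions vanishing on $\p\Omega$. We obtain a smooth $\Phi_*$ and $c_*>0$ such that the Arbitrary Lagrangian-Eulerian (ALE) maps
\begin{equation}\label{chart}
\Phi=\Phi_*+\cR\eta,\qquad\|\eta-\eta_*\|_{W^{1,\infty}}\le c_*,
\end{equation}
are uniformly bi-Lipschitz and have the required boundary values. In particular $\cA$ is open among $C^1$ displacements vanishing on the end circles. Put
\[
F=\nabla\Phi,\qquad J=\det F,\qquad G=JF^{-1},\qquad\bn=G^T\nu .
\]
Then $\dv(G\phi)=\tr(\nabla\phi\,G)$ and $\p_tJ=\dv(G\p_t\Phi)$, and $\bn=\nu$ on $\Gamma_e$.

From now on $u$ denotes the velocity composed with $\Phi$. We work under the bound
\begin{equation}\label{K}
\|\Phi_*\|_{C^2}+\operatorname{Lip}\Phi+\operatorname{Lip}\Phi^{-1}+\|u\|_{L^2}+\|\dot\xi\|_H+\|\xi\|_V\le K,
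\end{equation}
and implicit constants may depend on $K$. We verify \eqref{K} on a uniform time interval in Section~\ref{sec:main}. Since $F$ is bounded in $L^\infty\cap W^{1,3}$, smooth functions of $F$ are multipliers on $W^{1,p}$ for $p<3$. Likewise $\bn\in L^\infty\cap H^1(\Gamma)$ is a multiplier on $H^\theta(\Gamma)$ for $|\theta|<1/2$.

\subsection{Divergence-free test functions}
We use Bogovski\u\i's operator in the following form \cite{GHH,CM}. On a bounded Lipschitz domain there is $B:L^p\to W^{1,p}_0$, $1<p<\infty$, with $\dv Bg=g$ when $\int g=0$, and with $B^*:L^p\to W^{1,p}$. For the convex domain $\Omega$ we call it $B_0$; here also $B_0^*:H^1\to H^2$. Thus $\cK=(-\nabla B_0^*)^*$ is bounded on $L^p$ and equals $B_0\dv$ on fields with zero normal trace, and $\cK^*$ is bounded on $H^1$.

Next, extend $g$ oddly in $z$ to the $2L$-periodic cylinder, which is a smooth solid torus. Apply Bogovski\u\i's operator there, and keep the part whose axial component is even and whose other components are odd. This defines $B_1:L^p\to W^{1,p}$ with $\dv B_1g=g$ for every $g$. The field $B_1g$ vanishes on $\Gamma$ and is parallel to $e_z$ on $\Gamma_e$. The adjoint maps $L^p$ to $W^{1,p}$ functions vanishing on $\Gamma_e$. Set
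\[
B_\eta=B_1+G^{-1}\cK(I-G)B_1,\qquad Q_\eta\phi=\phi-B_\eta\dv(G\phi),\qquad\cE_\eta=Q_\eta\cR .
\]
The field $(I-G)B_1g$ has zero normal trace. Hence $B_\eta g$ has the same boundary values as $B_1g$, and $\dv(GB_\eta g)=g$. Moreover $B_\eta:L^p\to W^{1,p}$ for $1<p<3$, and $B_\eta^*$ has the properties just stated for $B_1^*$. So $Q=Q_\eta$ is a bounded projection on $W^{1,p}$ for $1<p<3$, and
\begin{equation}\label{Qdual}
\int_\Omega \phi'\cdot(Q\phi-\phi)=\int_\Omega\nabla B_\eta^*\phi'\cdot G\phi-\int_\Gamma (B_\eta^*\phi')\,\bn\cdot\phi .
\end{equation}
By the trace theorem,
\begin{equation}\label{QLp}
\|Q\phi\|_{L^p}\ls\|\phi\|_{L^p}+\|\phi|_\Gamma\|_{1-3/p}\qquad(2<p\le3).
\end{equation}
On fields vanishing on $\Gamma$, $Q$ is bounded in every $L^p$, $1<p<\infty$.

The pulled-back viscous form is $D_\eta(u,\phi)=\int_\Omega\mathbb A\nabla u:\nabla\phi$, where $\mathbb A$ is a smooth function of $F$. The operator $G^{-1}B_0$ yields a uniformly bounded right inverse of the divergence on $\Omega^\eta$ with zero boundary values. The usual derivation of Korn's inequality from such an inverse gives
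\begin{equation}\label{korn}
\|\phi\|_{H^1}^2\ls D_\eta(\phi,\phi)+\|\phi\|_{L^2}^2 .
\end{equation}

Let $X$ be the space of $(\phi,\psi)\in H^1(\Omega)\times V$ with $\phi=\psi$ on $\Gamma$ and $\phi\times e_z=0$ on $\Gamma_e$. Let $X_\eta$ be the subspace where $\dv(G\phi)=0$. Let $\cH_\eta$ be the space of $(\phi,\psi)\in L^2\times H$ such that $\int_\Omega G\phi\cdot\nabla\varphi=\int_\Gamma\varphi\,\bn\cdot\psi$ for all $\varphi\in H^1$ vanishing on $\Gamma_e$. Compatibility of the data means $(u_0,\xi_1)\in\cH_{\eta_0}$.

\begin{lemma}\label{ident}
(i) $X_\eta$ is dense in $\cH_\eta$.

(ii) If $\eta_j\to\eta$ in $L^2$ under \eqref{K}, then $Q_{\eta_j}\to Q_\eta$ strongly on $H^1$.

(iii) Suppose also that $(u_j,\zeta_j)\in\cH_{\eta_j}$ is bounded, and that $\int J_ju_j\cdot Q_{\eta_j}\phi+(\zeta_j,\psi)_H$ converges for a set of $(\phi,\psi)\in X$ whose image under $Q_\eta$ is dense in $X_\eta$. Then $(u_j,\zeta_j)$ converges weakly to the unique element of $\cH_\eta$ with the limiting pairings.

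The same holds if all structure components are restricted to $V^N=\operatorname{span}(e_1,\dots,e_N)$.
\end{lemma}

\begin{proof}
By \eqref{R1} and \eqref{QLp}, $\cE_\eta:L^2(\Gamma)\to L^3(\Omega)$. Write $(\phi,\psi)=(\cE_\eta\psi,\psi)+(\phi^0,0)$. Approximate $\psi$ by its spectral truncations and $\phi^0$ by $\phi_j\in C_c^\infty$. Then $Q\phi_j\to\phi^0$ in $L^2$ by \eqref{Qdual}, which proves (i).

In (ii), $F_j$ is bounded in $L^\infty\cap W^{1,3}$ and converges in $W^{1,p}$ for $p<3$. So multiplication by smooth functions of $F_j$ converges strongly on $H^1$, and (ii) follows from the formula for $B_\eta$.

In (iii), every weak limit point lies in $\cH_\eta$ and is determined by (i) and (ii).
\end{proof}

\subsection{The equation on the reference domain}
Put $\mathsf b=\frac12|u|^2-P$ and
\[
f=\nabla u\,G(u-\cR v)-G^T\nabla\mathsf b,\qquad g=\mathsf b\,\bn|_\Gamma,\qquad\pi=B_\eta^*(Ju).
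\]
Change variables in Definition~\ref{def}, and apply the divergence theorem to the integrals over $\Gamma_e$. We find that for each fixed $(\phi,\psi)\in X$,
\begin{multline}\label{W}
\frac d{dt}\Big[\int_\Omega Ju\cdot Q\phi+(\dot\xi,\psi)_H\Big]+a(\xi,\psi)\\
=\int_\Omega u\cdot\p_t(JQ)\phi-D_\eta(u,Q\phi)-\int_\Omega f\cdot Q\phi-\int_\Gamma g\cdot\psi,
\end{multline}
with the initial value of the bracket given by the data.

Here $Q\phi$ is an allowed test function. To see this, split $\phi=\cR\psi+\phi^0$, and use $\p_tF\in L^2_tL^{12/7}$ together with the $L^{4/3}$ bound for $B_1\dv$ on fields vanishing on $\Gamma$. The same argument shows that, for $\psi\in C^1_tV$, $Q$ preserves the bounds $\phi\in L^\infty_tH^1$ and $\p_t\phi\in L^2_tL^{4/3}$. Conversely, therefore, \eqref{W} implies Definition~\ref{def}: mollify a test pair in time and apply $Q$. By Lemma~\ref{ident}, $(u,\dot\xi)$ has a weakly continuous representative on $[0,T]$, with values in $\cH_{\eta(t)}$. We always use it.

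\begin{lemma}\label{dt}
There is $p_0$ with $\|p_0\|_{L^2}\ls\|u\|_{H^1}$ such that, for $(\phi,\psi)\in X$ with $\phi\in W^{1,p}$ for some $p>2$,
\begin{equation}\label{dt1}
\int_\Omega u\cdot\p_t(JQ)\phi=\int_\Omega\p_tJ\,u\cdot\phi-p_0\dv(G\phi)-\pi\tr(\nabla\phi\,\p_tG).
\end{equation}
For all $(\phi,\psi)\in X$,
\begin{equation}\label{dt2}
\Big|\int_\Omega u\cdot\p_t(JQ)\phi\Big|\ls\|u\|_{H^1}\|\phi\|_{H^1}+\|u\|_{L^4}\|\psi\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\p_t\Phi\|_{L^3}\ls\|v\|_0\ls1$. One integration by parts therefore gives $|\int\p_tF\,h_1h_2|\ls\|h_1\|_{H^1}\|h_2\|_{H^1}$, and the same follows for $\p_tJ$ and $\p_tG$. Define $p_0$ by
\[
\int p_0\varphi=\int u\cdot\p_t(JB_\eta)\varphi=\int\p_tJ\,u\cdot B_1\varphi+u\cdot\p_tF\,\cK(I-G)B_1\varphi-\cK^*(F^Tu)\cdot\p_tG\,B_1\varphi .
\]
This gives the bound on $p_0$ and \eqref{dt1}. The last term of \eqref{dt1} is a signed sum of integrals
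\[
\int_\Omega\pi\,d\p_t\Phi^i\wedge d\Phi^j\wedge d\phi^k=-\int_\Omega\p_t\Phi^i\,d\pi\wedge d\Phi^j\wedge d\phi^k+\int_\Gamma\pi v^i\,d\Phi^j\wedge d\psi^k .
\]
Since $\|\nabla\pi\|_{L^6}\ls\|u\|_{H^1}$ and $\|\pi\|_{L^\infty}\ls\|u\|_{L^4}$, we obtain \eqref{dt2}, first for regular $\phi$ and then by density.
\end{proof}

\section{Approximate solutions}

An \emph{$N$-solution} is defined like a weak solution, with $\xi$ and the test functions $\psi$ restricted to $V^N$. We allow $N=\infty$, with $V^\infty=V$.

\begin{lemma}\label{compact}
Let $X^{(j)}$ be increasing subspaces of $X$ with structure components in $V^N$. Let $(u_j,\xi_j)$, with $\xi_j\in V^N$, satisfy on $[0,T]$ the constraints in Definition~\ref{def}, the bounds \eqref{energy}, \eqref{chart}, \eqref{K}, and equation \eqref{W} for tests in $X^{(j)}$. Suppose that the data converge in $L^2\times V\times H$, and that $\bigcup X^{(j)}$ has the density property of Lemma~\ref{ident}(iii) for all $\eta$ satisfying \eqref{chart} and \eqref{K}. Then a subsequence converges to a pair satisfying the same constraints and bounds, and \eqref{W} for tests in the closure of $\bigcup X^{(j)}$.
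\end{lemma}

\begin{proof}
By \eqref{korn}, $u_j$ is bounded in $L^2_tH^1$. Along a subsequence, $\xi_j$ converges in $C_tH$, and $F_j$ converges boundedly in $C_tL^p$ for all $p<\infty$. For a fixed test pair the right side of \eqref{W} is $O(1+\|u_j\|_{H^1}^{3/2}+|P|)$. So the brackets in \eqref{W} are equicontinuous. By a diagonal argument and Lemma~\ref{ident}, $(u_j,\dot\xi_j)(t)$ converges weakly for every $t$.

It follows that $u_j$ converges in $L^2_t(H^1)'$, and hence in $L^2_tH^\theta$ for $\theta<1$. Thus $u_j$ and $\cR v_j$ converge in $L^2_tL^4$, and $v_j$ converges in $L^2_tL^3(\Gamma)$. Also $Q_{\eta_j}\phi$ converges boundedly in $H^1$ at each time, and $\p_t(J_jQ_{\eta_j})\phi$ converges weakly in $L^2_tL^{4/3}$. Every term of \eqref{W} now passes to the limit. The bounds follow by lower semicontinuity.
\end{proof}

Fix compatible data with $\eta_0\in\cA$ and $(\xi_0,\xi_1)\in\cB^2_1\times\cB^0_1$. Use \eqref{chart} with $\eta_*=\eta_0$. Let $\xi_0^N,\xi_1^N$ be the projections of the data onto $V^N$. By Lemma~\ref{bern}, $\eta_0^N\to\eta_0$ in $C^1$. The velocities
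\[
u_0^N=\cE_{\eta_0^N}\xi_1^N+G_{\eta_0^N}^{-1}G_{\eta_0}(u_0-\cE_{\eta_0}\xi_1)
\]
are compatible with the projected data and converge to $u_0$ in $L^2$.

\begin{prop}\label{approx}
There are $K$ and $c_*>0$ such that for all large $N$ an $N$-solution with these data exists on some $[0,T_N]$ and satisfies \eqref{energy}, \eqref{K} and $\|\eta-\eta_0\|_{C^1}\le c_*/2$. Either $T_N=1$, or the last inequality is an equality at $T_N$.
\end{prop}

\begin{proof}
Inequality \eqref{energy2} determines a $K$ for which \eqref{K} is strict as long as $t\le2$ and \eqref{energy}, \eqref{chart} hold. Let $X_\eta^0=\{\phi:(\phi,0)\in X_\eta\}$. For $\phi\in X^0_{\eta_0}$,
\[
\|Q_\eta\phi-\phi\|_{H^1}=\|B_\eta\tr(\nabla\phi\,(G_\eta-G_{\eta_0}))\|_{H^1}\ls c_*\|\phi\|_{H^1},
\]
and likewise with $\eta,\eta_0$ interchanged. After decreasing $c_*$, the map $Q_\eta:X_{\eta_0}^0\to X_\eta^0$ is an isomorphism.

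Take a basis $(\phi_i)$ of $X^0_{\eta_0}$. Seek $\xi\in V^N$ and $u=Q_\eta(\cR\dot\xi+\sum_{i\le j}\beta_i\phi_i)$ solving \eqref{W} for the tests $(\cR e_n,e_n)$, $n\le N$, and $(\phi_i,0)$, $i\le j$. Choose $\beta_i(0)$ so that $u(0)\to u_0^N$ in $L^2$ as $j\to\infty$. This is a system of ODEs with positive definite mass matrix. Its coefficients are smooth in $\xi$, since the shell components of the $e_n$ lie in $C^1\cap H^2$. The identity
\[
\int_\Omega f\cdot u+\int_\Gamma g\cdot v=\frac12\int_\Omega\p_tJ|u|^2+\int_{\Gamma_e}Pu\cdot\nu
\]
gives equality in \eqref{energy}. So the solution exists until $t=2$ or $\|\eta-\eta_0\|_{C^1}=c_*$. For fixed $N$, $\eta$ is Lipschitz in time with values in $C^1\cap H^2$, uniformly in $j$.

Let $j\to\infty$ by Lemma~\ref{compact}, and stop the limit at $T_N$. The isomorphism above and its inverse are Lipschitz in time. Using Lipschitz time-dependent tests, we therefore obtain \eqref{W} for all $(\phi,\psi)\in X$ with $\psi\in V^N$.
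\end{proof}

\section{Uniform estimates}

For $0<\kappa<1/10$, let $\lambda,\mu$ range over $\{(1+\kappa)^{j/2}:j\ge0\}$. Choose a smooth $\chi\ge0$ supported in $[(1+\kappa)^{-1},1+\kappa]$ with $\sum_{j\in\mathbb Z}\chi((1+\kappa)^{-j}\omega)=1$ for $\omega>0$. For $\lambda>1$ put
\[
\Delta_\lambda=\chi(\lambda^{-2}\sqrt A),\qquad\Theta_\lambda=\chi(\lambda^{-2}D_t),\qquad D_t=-i\p_t,
\]
and let $\Delta_1=I-\sum_{\lambda>1}\Delta_\lambda$. For an $N$-solution on $[0,T]$ define
\[
\alpha_\lambda=\sup_{[0,T]}\big(\|\Delta_\lambda\xi\|_V+\|\Delta_\lambda\dot\xi\|_H\big),\qquad
\cD=\int_0^T\big(\|u\|_{H^1}^2+|P|\big),\qquad\eps=(T+\cD)^{1/2}.
\]
Let $\alpha_\lambda^0$ be the value at $t=0$ of the expression in the supremum.

\begin{theorem}\label{key}
There are positive $\kappa,\gamma,\eps_0,C$, depending only on $K$ and the model, with the following property. Every $N$-solution, $N\le\infty$, with \eqref{K} and $\eps\le\eps_0$ satisfies
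\begin{equation}\label{keyest}
\sum_{\lambda\ge\Lambda}\alpha_\lambda\le C\Big(\sum_\lambda\min(1,\lambda/\Lambda)^{\gamma/2}\alpha_\lambda^0+\cD+\Lambda^{-\gamma/2}\Big)\qquad\text{for all }\Lambda\ge1.
\end{equation}
\end{theorem}

The proof takes up this section. Assume $\eps\le1$, fix $\lambda$ larger than a constant $\lambda_0(K)$, and write $\tau=\lambda^2$ and $\Theta=\Theta_\lambda$. Extend $u,f,g,\pi$ by zero outside $[0,T]$, and extend the geometry by its end values. Time norms are taken over $\R$. Forms are extended to complex functions, antilinearly in the test function.

Let $\Pi_<$ and $\Pi_>$ be the projections onto the $e_n$, $n\le N$, with $\omega_n\le\tau/2$ and $\omega_n>\tau/2$ respectively. A pair $(\phi,\psi)\in X_{\eta(t)}$ is \emph{slow} if $\psi=\Pi_<\psi$. Put
\[
|\phi|_p=\lambda\|\phi\|_{L^p}+\|\nabla\phi\|_{L^p},\qquad\|(\phi,\psi)\|=|\phi|_2+\lambda\|\Pi_<\psi\|_H .
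\]

\subsection{An auxiliary problem}
Fix a real $m_0\in C_c^\infty(-2,2)$ with $|m_0|\le2$ and $m_0(x)=x$ on $[-1,1]$. Let $m$ be the Fourier multiplier in time with symbol $\tau+\kappa\tau\,m_0((\omega-\tau)/(\kappa\tau))$. Then $im\Theta=\p_t\Theta$. Both $m/\tau-1$ and $\tau m^{-1}-1$ are convolutions with kernels of $L^1$ norm $O(\kappa)$. For $Z(t)=(\phi,\psi)(t)\in X_{\eta(t)}$ define, at each time,
\begin{align*}
\cL_F(\phi,\phi')&=\int_\Omega im(J^{1/2}\phi)\cdot J^{1/2}\overline{\phi'}+D_\eta(\phi,\phi'),\\
\cL(Z,Z')&=\cL_F(\phi,\phi')+i\big((m-Am^{-1})\Pi_<\psi,\psi'\big)_H .
\end{align*}
Since $m$ is self-adjoint, the adjoint of $\int\cL\,dt$ is obtained by replacing $i$ with $-i$, and
\begin{equation}\label{accr}
\Rea\int_\R\cL(Z,Z)=\int_\R D_\eta(\phi,\phi).
\end{equation}

The exponent $r\in(2,12/5)$ will be fixed in the next lemma. Let $r^*$ be its Sobolev conjugate, and set
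\[
s=\frac3r-1\in\Big(\frac14,\frac12\Big),\qquad\sigma=\frac12-s,\qquad\gamma=\frac\sigma2,\qquad
|\psi|_*=\lambda^s\|\psi\|_{-s}+\lambda^{-1}\|\psi\|_1 .
\]
By interpolation, $\|\psi\|_\theta\ls\lambda^\theta|\psi|_*$ for $-s\le\theta\le1$. So \eqref{R1} and \eqref{QLp} give
\begin{equation}\label{ext}
|\cE_\eta\psi|_2\ls|\cE_\eta\psi|_r\ls\lambda^{1-s}|\psi|_* .
\end{equation}

\begin{lemma}\label{aux}
There are $r$ and $\kappa$, depending only on $K$, such that the following holds for $\cL$ and its adjoint, and for $1\le q\le\infty$.

(i) Let $\mathsf g(t)$ be a functional on slow pairs whose norm lies in $L^q_t$. There is a unique slow $Z$ with $\|Z\|\in L^q_t$ and $\cL(Z,\cdot)=\mathsf g$ on slow pairs. It satisfies $\|Z\|_{L^q_t}\ls\|\mathsf g\|_{L^q_t}$.

(ii) Let $\zeta(t)\in\Pi_>V$ with $|\zeta|_*\in L^q_t$. There is $Z=(\phi,\psi)$ with $\psi\in V^N$, $\Pi_>\psi=\zeta$ and $\cL(Z,\cdot)=0$ on slow pairs, such that
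\[
\big\|\,|\phi|_r+\lambda\|\Pi_<\psi\|_H+\lambda^{1-s}|\psi|_*\big\|_{L^q_t}\ls\lambda^{1-s}\big\||\zeta|_*\big\|_{L^q_t}.
\]
The solutions do not depend on $q$.
\end{lemma}

\begin{proof}
First replace $m$ by the number $\tau$. The problem then decouples in time. Its real part is $D_\eta$, and its imaginary part is $\tau\int J|\phi|^2+((\tau-A/\tau)\psi,\psi)_H$. By \eqref{korn} and the definition of $\Pi_<$, the form is bounded and coercive on slow pairs in the norm $\|\cdot\|$. The Lax--Milgram lemma and a Neumann series in $L^q_t$ prove (i) for small $\kappa$.

For (ii), add a slow pair to $(\cE_\eta\zeta,\zeta)$, using (i) and \eqref{ext}. This gives the stated bound for $|\phi|_2+\lambda\|\Pi_<\psi\|_H$. It also gives the bound for $|\psi|_*$, because $|\Pi_<\psi|_*\ls\lambda^s\|\Pi_<\psi\|_H$.

It remains to raise the exponent. Let $W_p$ be the space of $\phi\in W^{1,p}$ with $\phi|_\Gamma=0$, $\phi\times e_z=0$ on $\Gamma_e$ and $\dv(G\phi)=0$, normed by $|\cdot|_p$. Reflections and the projection $Q_\eta$ make $W_p$ a retract of $(W^{1,p}(\R^3),|\cdot|_p)$ for $12/7\le p\le12/5$. These maps are bounded on both $L^p$ and $W^{1,p}$, hence uniformly in $\lambda$. After a dilation of $\R^3$, we see that the $W_p$ and their duals form complex interpolation scales with uniform constants.

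The fluid form with $m=\tau$ defines a bounded map $W_p\to(W_{p'})'$, which is invertible at $p=2$. \v Sne\u\i berg's theorem states that invertibility at an interior point of a complex interpolation scale persists nearby. The inverses are consistent, and the neighbourhood and bounds depend only on the bounds for the operator and its inverse (\cite{Sn}; see \cite[Section 3]{ABES}). This fixes $r>2$. Decrease $\kappa$ so that the Neumann series also converges in $L^q_tW_r$. Apply this to $\phi-\cE_\eta\psi$, and use \eqref{ext} and uniqueness in $L^q_tW_2$.
\end{proof}

The numbers $r$ and $\kappa$ are now fixed. Put
\[
\sk(t)=\tau(1+\tau|t|)^{-2},\qquad\vartheta(t)=\sk(t)+\sk(t-T),\qquad
\ta_\lambda=\sum_\mu\min(\lambda/\mu,\mu/\lambda)^\gamma\alpha_\mu .
\]
By \eqref{K}, $\ta_\lambda\ls1$. For functions of time we use the norm
\[
\|\varphi\|_{Y_\lambda}=\inf\{\|\varphi_1\|_{L^2}+\lambda^{1/2}\|\varphi_2\|_{L^1}:\ \varphi=\varphi_1+\varphi_2\}.
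\]

\subsection{The geometry, the convective term and the fluid force}
By \eqref{R1} and Lemma~\ref{bern}, for $\sigma\le\theta\le1+2\sigma$,
\begin{equation}\label{geom}
\|F(t)-F(t')\|_{L^{3/\theta}}\ls\sum_\mu\mu^{-\theta}\min(1,\mu^2|t-t'|)\alpha_\mu\ls\lambda^{-\theta}(1+\tau|t-t'|)\ta_\lambda .
\end{equation}
Consequently, if $c$ is a smooth function of $F$ and $\theta=3/p_1-3/p_2$ is in this range, then
\begin{equation}\label{comm}
\|[\Theta,c]\varphi\|_{L^{p_1}}+\tau^{-1}\|[\p_t\Theta,c]\varphi\|_{L^{p_1}}+\tau^{-1}\|[m,c]\varphi\|_{L^{p_1}}\ls\lambda^{-\theta}\ta_\lambda\,\sk*\|\varphi\|_{L^{p_2}} .
\end{equation}

Define
\[
b_\lambda=\int_0^T\sup\Big\{\Big|\int_\Omega f\cdot\phi+\int_\Gamma g\cdot\psi\Big|:\ \lambda^{s-1}|\phi|_r+|\psi|_*\le1\Big\}\,dt .
\]
We claim that
\begin{equation}\label{b}
\sum_\lambda b_\lambda\ls\cD .
\end{equation}
The embedding $H^1\subset L^{6,2}$, \eqref{R2} and H\"older's inequality in Lorentz spaces give $\|f\|_{L^{3/2,1}}\ls\|u\|_{H^1}^2+|P|$. The two-dimensional product law $H^{1/2}\cdot H^{1/2}\subset B^0_{2,1}$ \cite[Chapter 2]{BCD} and the multiplier property of $\bn$ give the same bound for $g$ in $B^0_{2,1}=(H^s,H^{-s})_{1/2,1}$. In terms of Peetre's functional $\mathsf K$, the supremum is at most a constant times
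\[
\lambda^{-s}\mathsf K(\lambda,f;L^{r'},L^{(r^*)'})+\lambda^{-s}\mathsf K(\lambda^{2s},g;H^s,H^{-s}).
\]
Since $(L^{r'},L^{(r^*)'})_{s,1}=L^{3/2,1}$, summation proves \eqref{b}.

Extend $\xi$ to $\bar\xi$ on $\R$ by solving $\ddot\xi+A\xi=0$ outside $[0,T]$, and put $y=\mathbf 1_{[0,T]}\dot\xi$. For an interval $I$ and $\mu\gtrsim\lambda$, integration by parts in the convolution gives
\begin{equation}\label{piece}
\|\Delta_\mu\Theta(\mathbf 1_I\p_t\bar\xi)\|_{L^q_tV}\ls\tau(|I|+\tau^{-1})^{1/q}\alpha_\mu .
\end{equation}
Summing with the help of Lemma~\ref{bern},
\begin{equation}\label{piece2}
\big\||\Pi_>\Theta(\mathbf 1_I\p_t\bar\xi)|_*\big\|_{L^q_t}\ls(|I|+\tau^{-1})^{1/q}\ta_\lambda .
\end{equation}

The distribution $\cT=-(\p_t^2+A)\bar\xi$ is supported in $[0,T]$ and represents the fluid force. It equals $-\p_ty-A\mathbf 1_{[0,T]}\xi+\dot\xi(0)\delta_0-\dot\xi(T)\delta_T$. Since $\p_t(\mathbf 1_{[0,T]}\xi)=y+\xi(0)\delta_0-\xi(T)\delta_T$, we get
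\begin{equation}\label{Tstr}
\Theta\cT+(\p_t+A\p_t^{-1})\Theta y=\mathfrak e,\qquad
|\langle\mathfrak e,\psi\rangle|\ls\vartheta\,(\|\psi\|_H+\tau^{-1}\|\psi\|_V).
\end{equation}
Let $\tilde f=f-(Ju)(0)\delta_0+(Ju)(T)\delta_T$. For fixed $(\phi,\psi)\in X$ with $\psi\in V^N$, equation \eqref{W} says that on $\R$
\begin{equation}\label{Tfl}
\langle\cT,\psi\rangle=\frac d{dt}\int Ju\cdot Q\phi-\int u\cdot\p_t(JQ)\phi+D_\eta(u,Q\phi)+\int\tilde f\cdot Q\phi+\int_\Gamma g\cdot\psi .
\end{equation}
If $\phi\in W^{1,r}$, we expand $Q$ and use \eqref{dt1} to obtain
\begin{equation}\label{Tp}
\langle\cT,\psi\rangle=\int J\p_tu\cdot\phi+D_\eta(u,\phi)-\int(\p_t\pi+p_1+p_2)\dv(G\phi)+\int\tilde f\cdot\phi+\int_\Gamma g\cdot\psi .
\end{equation}
Here $\|p_1\|_{L^2}\ls\|u\|_{H^1}$ and $p_2=B_\eta^*\tilde f$. The product $J\p_tu$ means $\p_t(Ju)-\p_tJ\,u$, and similarly for $G\p_t\pi$.

\subsection{Regularity in time}
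Put
\[
y^>=\Pi_>\Theta y,\qquad n=\lambda^{1/2}\big\||y^>|_*\big\|_{L^2_t},\qquad U(t)=Q_{\eta(t)}\Theta u(t).
\]
The number $n$ is finite by \eqref{piece2}. We have $(U,\Theta y)(t)\in X_{\eta(t)}$, and
\begin{equation}\label{U}
U-\Theta u=B_\eta\tr([\Theta,G]\nabla u).
\end{equation}

\begin{lemma}\label{time}
We have
\begin{gather}
n\ls\|y^>\|_{L^2_tH^{1/2}(\Gamma)}+\eps\ta_\lambda+\lambda^{-s},\label{n}\\
\|\Theta u\|_{Y_\lambda L^r}+\|\Theta\pi\|_{Y_\lambda L^{r^*}}\ls\lambda^{\sigma-1}(\eps+\lambda^{-s}).\label{treg}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: a rough form of the force.} Set
\[
\rho_1=\sk*\|u\|_{H^1}+\lambda^{-1}\vartheta,\qquad\rho_2=\lambda^{-1/2}\,\sk*\big(\|u\|_{H^1}^2+\mathbf 1_{[0,T]}|P|\big).
\]
We claim that for $(\phi,\psi)\in X_{\eta(t)}$ with $\psi\in V^N$, at time $t$,
\begin{equation}\label{rough}
|\langle\Theta\cT,\psi\rangle-\cL_F(U,\phi)|\ls\rho_1\big(|\phi|_2+\lambda\|\psi\|_0+\|\psi\|_1\big)+\rho_2|\phi|_2 .
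\end{equation}
Apply $\Theta$ to \eqref{Tfl}, and let $\delta$ denote the increment from $t$ to $t'$. Since $\dv(G(t)\phi)=0$,
\[
\int (Ju)(t')\cdot(Q_{\eta(t')}\phi-\phi)=\int_\Omega\nabla\pi(t')\cdot\delta G\,\phi-\int_\Gamma\pi(t')\,\delta\bn\cdot\psi .
\]
Here $\|\delta G\|_{L^3}+\|\delta\bn\|_0\ls\|\delta\eta\|_1\ls|t-t'|^{1/2}$. So the first term of \eqref{Tfl} contributes $\int\p_t\Theta(Ju)\cdot\bar\phi$, up to an error allowed in \eqref{rough}. By \eqref{U} and \eqref{comm} with $\theta=1$,
\[
\|\p_t\Theta(Ju)-iJ^{1/2}m(J^{1/2}U)\|_{L^2}\ls\lambda\rho_1,\qquad\|U\|_{H^1}\ls\rho_1 .
\]
All other terms are errors. For them use \eqref{dt2} and $\|Q_{\eta(t')}\phi\|_{L^3}+\|\psi\|_0\ls\lambda^{-1/2}|\phi|_2$. For the Dirac masses use $\|Q_{\eta(t')}\phi\|_{L^2}\ls\|\phi\|_{L^2}+\|\psi\|_0$. This proves \eqref{rough}.

\emph{Step 2: the fluid and the slow modes.} By \eqref{rough} and \eqref{Tstr}, the functional $\cL((U,\Theta y),\cdot)$ has norm $\ls\rho_1+\rho_2$ on slow pairs. Note that
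\[
\|\rho_1+\rho_2\|_{Y_\lambda}\ls\eps+\lambda^{-1/2},\qquad\|\rho_1\|_{L^2}\ls1,\qquad\|\rho_2\|_{L^2}\ls\lambda^{1/2}\eps .
\]
Write $(U,\Theta y)$ as the solution from Lemma~\ref{aux}(ii) with $\zeta=y^>$, plus a slow pair estimated by Lemma~\ref{aux}(i). Using $\|\phi\|_{L^r}\ls\lambda^{\sigma-1}|\phi|_2$ for the latter, we find
\begin{align}
\|U\|_{Y_\lambda L^r}&\ls\lambda^{\sigma-1}(n+\eps+\lambda^{-1/2}),\label{U1}\\
\|(U,\Theta y)\|_{L^2_t}&\ls\lambda^{1/2}(\lambda^{-s}n+\eps+\lambda^{-1/2}).\label{U2}
\end{align}

\emph{Step 3: the fast modes.} For $\psi\in\Pi_>V$ we have $|\psi|_*\ls\tau^{-1}\|\psi\|_V$. Take $\phi=\cE_{\eta(t)}\psi$ in \eqref{rough}, and use \eqref{ext}, \eqref{U2} and \eqref{Tstr}. This gives
\begin{equation}\label{fast}
\p_ty^>+Ax=\mathfrak r,\qquad x=\p_t^{-1}y^>,\qquad\|\mathfrak r\|_{L^2_tV'}\ls\lambda^{-1/2-s}(1+n).
\end{equation}
As the left side is invariant under $\Pi_>$, this equation may be tested with any element of $V$.

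Let $\ell$ be the sum over $\mu$ of the liftings $\ell_\mu$ of the rod components of $\Delta_\mu x$. By Lemma~\ref{lift} and \eqref{piece},
\[
\big\|\|\ell\|_2+\tau\|\ell\|_0\big\|_{L^2_t}\ls\lambda^{-1/2}(\eps+\lambda^{-1})\ta_\lambda=:\mathsf l .
\]
The shell displacement $x-\ell$ vanishes on the mesh. Test \eqref{fast} with it and integrate in time. Coercivity of $a_K$ and the localization in time frequency give
\[
\tau^{-1}\|y^>\|_{L^2_tH^2(\Gamma)}\simeq\|x\|_{L^2_tH^2(\Gamma)}\ls\|y^>\|_{L^2_tL^2(\Gamma)}+\|\mathfrak r\|_{L^2_tV'}+\mathsf l .
\]
Testing \eqref{fast} with $S_\lambda\zeta$ for $\zeta\in H^s(\Gamma)$ gives
\[
\lambda^s\|\p_ty^>\|_{-s}\ls\|\p_ty^>\|_0+\tau(\|x\|_2+\|\mathfrak r\|_{V'}).
\]
Together these yield
\[
n\ls\lambda^{1/2}\|y^>\|_{L^2_tL^2(\Gamma)}+\lambda^{-s}(1+n)+\eps\ta_\lambda .
\]
For any $c>0$ we have $\|y^>\|_0\le c|y^>|_*+C_c\lambda^{-1/2}\|y^>\|_{1/2}$. Absorbing the terms containing $n$ proves \eqref{n}.

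\emph{Step 4.} The trace theorem and \eqref{U2} give
\[
\|y^>\|_{L^2_tH^{1/2}(\Gamma)}\ls\eps+\lambda^{1/2}\|\Pi_<\Theta y\|_{L^2_tH}\ls\eps+\lambda^{-s}n+\lambda^{-1/2}.
\]
So $n\ls\eps+\lambda^{-s}$ by \eqref{n}. Now \eqref{U1} and $|U-\Theta u|_2\ls\rho_1$ prove \eqref{treg} for $u$. Finally,
\[
\pi=B_1^*\big(Ju+(I-G)^T\cK^*F^Tu\big).
\]
By \eqref{geom} with $\theta=1-\sigma$, we have $\|\Theta\pi-B_\eta^*(J\Theta u)\|_{W^{1,r}}\ls\lambda^{\sigma-1}\sk*\|u\|_{L^6}$. This proves \eqref{treg} for $\pi$.
\end{proof}

\subsection{The energy at one frequency}
\begin{proof}[Proof of Theorem~\ref{key}]
Let $I=[-\lambda^{s-2},T+\lambda^{s-2}]$ and $\zeta=\Pi_>\Theta(\mathbf 1_I\p_t\bar\xi)$. Let $Z=(\phi,\psi)$ be the solution from Lemma~\ref{aux}(ii) for the adjoint of $\cL$. Put
\[
M=\lambda^{1/2}\big\||\zeta|_*\big\|_{L^2_t}+\big\||\zeta|_*\big\|_{L^\infty_t},\qquad\mathsf d^2=\int_\R D_\eta(\phi,\phi).
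\]
By \eqref{piece2}, $M\ls n+\ta_\lambda$. Insert $y^>=\psi-\Pi_<\psi+(y^>-\zeta)$ in \eqref{n}. Estimate the first summand by the trace theorem and \eqref{korn}, and use Lemma~\ref{aux}(ii) and \eqref{piece2} for the rest. We get $n\ls\mathsf d+\lambda^{-s}M+\ta_\lambda+\lambda^{-s}$. Therefore
\begin{equation}\label{M}
M\ls\mathsf d+\ta_\lambda+\lambda^{-s}.
\end{equation}

\emph{Step 1: the fluid side.} We show that
\begin{equation}\label{fine}
\Big|\int_\R\langle\Theta\cT,\psi\rangle-\cL_F(U,\phi)\Big|\ls\mathsf e_\lambda M,\qquad\mathsf e_\lambda=\eps\ta_\lambda+b_\lambda+\lambda^{-s}.
\end{equation}
Apply $\Theta$ to \eqref{Tp}, and at time $t$ use the test pair $Z(t)$. The terms with $\tilde f$ and $g$ contribute $O((b_\lambda+\lambda^{-s})M)$, by Lemma~\ref{aux}(ii) and the definition of $b_\lambda$.

Lemma~\ref{aux}(ii) also bounds $|\phi|_r$ by $\lambda^\sigma M$ in $L^2_t$ and by $\lambda^{\sigma+1/2}M$ in $L^\infty_t$. So it suffices to show that each remaining error, measured in the norm dual to $|\cdot|_r$, has $Y_\lambda$ norm $\ls\lambda^{-\sigma}\mathsf e_\lambda$. Since $\dv(G\phi)=0$ at each time, the pressure enters only through $[\Theta,G]$. There are four kinds of errors.

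(a) The terms $[\Theta,\mathbb A]\nabla u$ and $[\Theta,G]p_1$ are paired with $\nabla\phi$. By \eqref{comm} with $\theta=\sigma$, they are $O(\lambda^{-\sigma}\eps\ta_\lambda)$ in $L^2_tL^{r'}$.

(b) The term $[\Theta,G]p_2$ is paired with $\nabla\phi$. The function $B_\eta^*f$ is $O(\eps^2)$ in $L^1_tL^3$. With $\theta=1/2+\sigma$, it contributes $O(\lambda^{-1/2-\sigma}\eps^2\ta_\lambda)$ in $L^1_tL^{r'}$. The Dirac masses have coefficients in $L^6$ and contribute $O(\lambda^{-1-\sigma})$ in the same space.

(c) We must replace $\int J\p_t\Theta u\cdot\bar\phi+D_\eta(\Theta u,\phi)$ by $\cL_F(U,\phi)$. Use \eqref{U}, the bound $B_\eta:L^{(r^*)'}\to L^{r'}$, and \eqref{comm} with $\theta=\sigma$ and $\theta=1+\sigma$. They give
\[
\lambda^{-1}\|[m,J^{1/2}]\Theta u\|_{L^{r'}}+|U-\Theta u|_{r'}\ls\lambda^{-\sigma}\ta_\lambda\,\sk*\|u\|_{H^1},
\]
which has the required size in $L^2_t$.

(d) It remains to bound $[\Theta,G]\p_t\pi$ in $Y_\lambda L^{r'}$ and $[\Theta,J]\p_tu$ in $Y_\lambda L^{(r^*)'}$. In both cases $\theta=1+2\sigma$ and the argument is the same, so we treat the first. Write $\pi=\sum\pi_\mu$, where $\pi_\mu=2\Rea\Theta_\mu\pi$ for $\mu>1$ and $\pi_1$ is the low frequency remainder. The series converges in $L^2_tW^{1,6}$, so it may be inserted in the products. By \eqref{treg}, which is trivial for $\mu\le\lambda_0$,
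\[
\|\p_t\pi_\mu\|_{Y_\lambda L^{r^*}}\ls\max(1,\lambda/\mu)^{1/2}\mu^{1+\sigma}(\eps+\mu^{-s}).
\]
For $\mu\le4\lambda$ we apply \eqref{comm}. For $\mu>4\lambda$, let $G^\mu$ be a time mollification of $G$ with spectrum in $[-\mu^2/4,\mu^2/4]$. Then
\[
[\Theta,G]\p_t\pi_\mu=\Theta\big((G-G^\mu)\p_t\pi_\mu\big),
\]
and $\|G-G^\mu\|_{L^{3/\theta}}\ls\mu^{-\theta}\ta_\mu$ by \eqref{geom}. The total is at most a constant times
\[
\lambda^{-1/2-2\sigma}\ta_\lambda\sum_{\mu\le4\lambda}\mu^{1/2+\sigma}(\eps+\mu^{-s})+\sum_{\mu>4\lambda}\mu^{-\sigma}\ta_\mu(\eps+\mu^{-s})\ls\lambda^{-\sigma}\ta_\lambda(\eps+\lambda^{-s}).
\]
Here we used $\ta_\mu\le(\mu/\lambda)^\gamma\ta_\lambda$ and $\gamma<\sigma$. This proves \eqref{fine}.

\emph{Step 2: the structure side.} Let $E_\lambda=\|\Delta_\lambda\dot\xi\|_H^2+a(\Delta_\lambda\xi,\Delta_\lambda\xi)$. Apply the energy identity to $(\p_t^2+A)\Pi_>\Theta\bar\xi=-\Pi_>\Theta\cT$. For a real solution of $\ddot c+\omega^2c=0$,
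\[
|\Theta\dot c|^2+\omega^2|\Theta c|^2=\tfrac12\chi(\omega/\tau)^2(\dot c^2+\omega^2c^2).
\]
Taking the limits $t\to\pm\infty$ therefore gives
\[
\Rea\int_\R\langle\Theta\cT,\Pi_>\Theta\p_t\bar\xi\rangle=-\tfrac14\big(E_\lambda(T)-E_\lambda(0)\big).
\]
Replacing $\Pi_>\Theta\p_t\bar\xi$ by $\zeta$ changes the integral by $O(\lambda^{-1})$. Indeed, the kernel of $\Theta^2$ decays rapidly on the scale $\tau^{-1}$, and $\R\setminus I$ is at distance $\lambda^s\tau^{-1}$ from the support of $\cT$.

For the slow part of $\psi$ we use \eqref{Tstr}. The term $\mathfrak e$ contributes $\ls\|\Pi_<\psi\|_{L^\infty_tH}\ls\lambda^{-s}$. With \eqref{fine} we obtain
\[
\tfrac14\big(E_\lambda(T)-E_\lambda(0)\big)+\Rea\int_\R\cL((U,\Theta y),Z)\le C(\mathsf e_\lambda M+\lambda^{-s}).
\]

\emph{Step 3: the sign.} Let $Z'=(\cE_\eta(y^>-\zeta),y^>-\zeta)$. The pair $(U,\Theta y)-Z-Z'$ is slow, and $Z$ solves the adjoint problem. Hence
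\[
\int_\R\cL((U,\Theta y),Z)=\int_\R\cL(Z,Z)+\int_\R\cL(Z',Z).
\]
The first term has real part $\mathsf d^2$ by \eqref{accr}. By \eqref{ext} and \eqref{piece2}, the second is
\[
\ls\|Z'\|_{L^1_t}\|Z\|_{L^\infty_t}\ls\lambda^{2-2s}\lambda^{s-2}=\lambda^{-s}.
\]
Now use \eqref{M} and absorb $\mathsf d$. We arrive at
\[
E_\lambda(T)\le E_\lambda(0)+C\big(\mathsf e_\lambda^2+\mathsf e_\lambda\ta_\lambda+\lambda^{-s}\big).
\]

\emph{Step 4: summation.} The same estimate holds with any $t\le T$ in place of $T$. For $\eps\le\eps_0$ it follows that
\[
\alpha_\lambda\le C\eps_0^{1/2}\ta_\lambda+C\eps_0^{-1/2}\big(\alpha_\lambda^0+b_\lambda+\lambda^{-s/2}\big).
\]
For $\lambda\le\lambda_0$ this is a consequence of \eqref{K}. The map $\alpha\mapsto\ta$ is positive. It is bounded on $\ell^\infty$, and on $\ell^1$ with weight $\min(1,\lambda/\Lambda)^{\gamma/2}$, uniformly in $\Lambda$. Choose $\eps_0$ so that $C\eps_0^{1/2}$ times either norm is at most $1/2$. Since $\alpha\in\ell^\infty$, we may iterate the inequality and sum the Neumann series. Together with \eqref{b} this gives \eqref{keyest}.
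\end{proof}

\section{The limiting problem and the main results}\label{sec:main}

\subsection{Existence}

\begin{theorem}[Main result]\label{main}
Let $P_{in/out}\in L^1_{loc}[0,\infty)$. Let $(u_0,\xi_0,\xi_1)$ be compatible data with
\[
u_0\in L^2(\Omega^{\eta_0}),\qquad\eta_0\in\cA,\qquad(\xi_0,\xi_1)\in\cB^2_1\times\cB^0_1 .
\]
The last condition holds in particular under the hypotheses of Lemma~\ref{data}. Then there are $T^*\in(0,\infty]$ and a pair $(u,\xi)$ that is a weak solution on $[0,T]$ for every $T<T^*$, satisfies \eqref{energy}, and has the following properties.

(i) $(\xi,\dot\xi)\in C([0,T^*);\cB^2_1\times\cB^0_1)$ and $\eta\in C([0,T^*);C^1(\overline\Gamma))$, and each $\eta(t)$ is admissible.

(ii) If $T^*<\infty$, then the wall degenerates: no compact subset of $\cA$ contains $\eta([0,T^*))$.

(iii) For every $T<\infty$ there is $c(T)>0$ such that $T^*>T$ whenever
\[
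\|u_0\|_{L^2}+\|\xi_0\|_{\cB^2_1}+\|\xi_1\|_{\cB^0_1}+\int_0^T|P|\le c(T).
\]
\end{theorem}

\begin{proof}
\emph{A uniform time interval.} Consider the solutions of Proposition~\ref{approx}, and suppose that $T_N\to0$ along a subsequence. The brackets in \eqref{W} are equicontinuous. So by Lemma~\ref{ident}, $(u_N,\xi_N,\dot\xi_N)(T_N)$ converges weakly to $(u_0,\xi_0,\xi_1)$. Thus
\[
\liminf E_N(T_N)\ge E(0)=\lim E_N(0).
\]
By \eqref{energy} and \eqref{korn}, the quantity $\cD$ on $[0,T_N]$ tends to zero, and Theorem~\ref{key} applies for large $N$. Together with Lemma~\ref{bern} it gives, for every $\Lambda$,
\[
\frac{c_*}2=\|\eta_N(T_N)-\eta_0\|_{C^1}\ls\Lambda^2T_N+\sum_\lambda\min(1,\lambda/\Lambda)^{\gamma/2}\alpha^0_\lambda+\Lambda^{-\gamma/2}+o(1).
\]
Here $\alpha_\lambda^0$ refers to $(\xi_0,\xi_1)$ and is summable. Letting $N\to\infty$ and then $\Lambda\to\infty$ gives a contradiction. So $T_N\ge T_0>0$ for all large $N$.

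\emph{Passing to the limit.} Lemma~\ref{compact} gives a weak solution on $[0,T_0]$ with \eqref{energy}, \eqref{chart} and \eqref{K}. Divide $[0,T_0]$ into finitely many intervals on which $\eps\le\eps_0$. Apply Theorem~\ref{key} with $N=\infty$ on each in turn. Then $\sum\alpha_\lambda<\infty$ on $[0,T_0]$. Each $\Delta_\lambda(\xi,\dot\xi)$ is continuous, because $\Delta_\lambda$ has finite rank. This proves (i) on $[0,T_0]$.

\emph{Continuation.} By Zorn's lemma there is a maximal extension, defined on $[0,T^*)$, with \eqref{energy} and (i). Suppose that $T^*<\infty$ and that $\eta([0,T^*))$ lies in a compact subset of $\cA$. The energy is bounded by \eqref{energy2}. So $\eta(t)$ has a limit $\eta_*$ in $L^2$ as $t\to T^*$. By compactness, $\eta_*\in\cA$ and the convergence is in $C^1$.

Use \eqref{chart} around $\eta_*$. For $t_0$ close to $T^*$, both \eqref{K} and $\eps\le\eps_0$ hold on $[t_0,T^*)$. Theorem~\ref{key} gives $\sum\alpha_\lambda<\infty$ there. Hence $(\xi,\dot\xi)(t)$ converges in $\cB^2_1\times\cB^0_1$. By Lemma~\ref{ident}, $(u,\dot\xi)(t)$ converges weakly to an element of $\cH_{\eta_*}$. We can restart from these data, and \eqref{energy} is preserved by lower semicontinuity. This contradicts maximality and proves (ii).

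\emph{Small data.} Take a sequence of data for which the sum in (iii) tends to zero. Use \eqref{chart} around $\eta_*=0$. Consider each solution up to the first of the times $T$, $T^*$, and the time at which $\|\eta\|_{C^1}=c_*$. On this interval $\sup E$, $\sup\|\xi\|_V$ and $\cD$ tend to zero. Divide it into a bounded number of intervals of length at most $\eps_0^2/2$. On the first one, $\sum_{\lambda<\Lambda}\alpha_\lambda\to0$ for each $\Lambda$, so \eqref{keyest} gives $\sum\alpha_\lambda\to0$. By induction the same holds on all of them. Eventually, then, $\|\eta\|_{C^1}$ stays below $c_*/2$ and $\eta$ stays in a compact subset of $\cA$. By (ii), $T^*>T$.
\end{proof}

\subsection{Optimality of the condition on the data}
Let $c_*$ be the constant in \eqref{chart} for $\eta_*=0$ and $\Phi_*=\id$.

\begin{theorem}\label{sharp}
Let $1<q\le2$ and $\xi_0=0$. There is a dense $G_\delta$ set of initial velocities $\xi_1\in\cB^0_q$ with the following property. For every compatible $u_0\in L^2$, every $P_{in/out}\in L^1_{loc}$ and every $T>0$, there is no weak solution on $[0,T]$ with $\sup_t\|\eta(t)\|_{W^{1,\infty}}\le c_*$. In particular there is none with $\eta\in C([0,T];W^{1,\infty})$.
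\end{theorem}

Compatible velocities exist for every $\xi_1$; one of them is $\cE_0\xi_1$.

\begin{proof}
Fix $x_0\in\Gamma\setminus\Gamma_S$. For large dyadic $M$, let $\cF_M\xi$ be the value at $x_0$ of the mollification of $\p_z\eta_r$ at scale $1/M$. Then
\[
|\cF_M\xi|\ls\min\big(\|\eta\|_{W^{1,\infty}},M^2\|\eta\|_0\big).
\]
By Lemma~\ref{bern}, for $\xi$ of frequency $\mu$,
\begin{equation}\label{FM}
|\cF_M\xi|\ls\min(1,M/\mu)^2\|\xi\|_V .
\end{equation}
Let $\xi^\circ(t)=A^{-1/2}\sin(t\sqrt A)\xi_1$ be the motion of the structure without fluid.

\emph{Step 1: a necessary condition.} Suppose that a solution as in the statement exists. Then \eqref{K} holds for some $K$. Let $\zeta$ have frequency $\mu$ and $\|\zeta\|_H=1$, and let $t\le\min(T,\mu^{-15/8})$. Use \eqref{W} on $[0,t]$ with the time-dependent pair $(\cR\psi,\psi)$, where $\psi(t')=\sin((t-t')\sqrt A)\zeta$. By \eqref{ext}, \eqref{dt2} and $u\in L^{8/3}_tL^4$,
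\[
\big|\big(\sqrt A(\xi-\xi^\circ)(t),\zeta\big)_H\big|\ls\mu^{-s}+t\mu^{2-s}+t^{1/2}\mu^{1-s}+t^{5/8}\mu+b_\mu\ls\mu^{-1/8}+b_\mu .
\]
The first two terms come from $u_0$ and from $\dot\psi$. The constant may depend on the solution. Now sum over $\mu\le M$ using \eqref{b} and \eqref{FM}, and use \eqref{FM} with the energy bound for $\mu>M$. Since $\cF_M\xi(t)$ is bounded, we conclude that
\begin{equation}\label{nec}
\sup_M|\cF_M\xi^\circ(t_M)|<\infty\qquad\text{whenever }0\le t_M\le M^{-15/8}.
\end{equation}

\emph{Step 2: the condition fails generically.} Choose $\varphi\in C_c^\infty(\R^2)$ equal to the axial coordinate on the support of the mollifier. Let $\xi^\sharp$ be the radial shell displacement
\[
\sum_\mu\mu^{-1}\varphi(\mu(x-x_0)),
\]
summed over the $k\simeq\log M$ dyadic numbers $\mu\in[M^{15/16},M]$. Then $\cF_M\xi^\sharp=k$ and $\|\xi^\sharp\|_H\ls M^{-15/8}$. The second derivatives of the summands are supported in annuli of bounded overlap, so $\|\xi^\sharp\|_V\ls\sqrt k$.

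Let $I_M=\{n:M^{15/8}\le\omega_n\le M^2\}$ and $c_n=\cF_Me_n/\omega_n$. By \eqref{FM}, the modes below $I_M$ contribute $O(1)$ to $\cF_M\xi^\sharp$, and those above it contribute $O(\sqrt k)$. The Cauchy--Schwarz inequality therefore gives $\sum_{I_M}c_n^2\gtrsim k$ for large $M$. Averaging over $t\in[0,M^{-15/8}]$, we find $t_M$ in this interval with
\[
\sum_{I_M}c_n^2\sin^2(t_M\omega_n)\gtrsim k .
\]
Let $\xi_1$ be the unit vector of $H$ proportional to $\sum_{I_M}c_n\sin(t_M\omega_n)e_n$. Then $\cF_M\xi^\circ(t_M)\gtrsim\sqrt k$. This vector occupies $O(k)$ dyadic blocks, so $\|\xi_1\|_{\cB_q^0}\ls k^{1/q-1/2}$.

The bounded functionals $\xi_1\mapsto\cF_M\xi^\circ(t_M)$ on $\cB^0_q$ thus have norms $\gtrsim k^{1-1/q}\to\infty$. By the Banach--Steinhaus theorem, \eqref{nec} fails on a dense $G_\delta$ set.
\end{proof}

\section{Conclusions}

The fluid-mesh-shell problem of \cite{CGM} has weak solutions under hypotheses on the data alone. Fluid viscosity is enough to propagate the regularity that keeps the wall embedded for a positive time, even when the fluid velocity has only finite energy. Within the scale $\cB^2_q\times\cB^0_q$, $1\le q\le2$, solutions whose wall moves continuously in $C^1$ exist for all compatible data with admissible initial wall exactly when $q=1$.

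Theorem~\ref{sharp} does not exclude solutions whose wall leaves a fixed Lipschitz neighbourhood of the cylinder instantly. We have also not decided whether the degeneration in Theorem~\ref{main}(ii) can occur, or whether $T^*=\infty$ for small data.

\end{document}
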